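\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,enumitem,mathtools,hyperref}
\usepackage[margin=2.5cm]{geometry}
\hypersetup{colorlinks=true,citecolor=black,linkcolor=blue}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Sep{\mathcal{S}}
\def\Div{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the H\"older estimate for Navier-Stokes trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang \cite{Cha26} proved that the trajectories of an $L^\infty_tC^\alpha_x$ solution to the Navier-Stokes equations are bounded in $C^{1/(1-\alpha)}$ uniformly in the viscosity after a short waiting time, with a logarithmic loss at integer exponents. We give a short, self-contained proof that treats all dimensions and all $0<\alpha<1$ at once. Along a trajectory, the heat extension of the velocity solves a first-order equation in time and scale, in which viscosity is a constant drift. Integrating along this drift replaces the thin annulus lemmas and the maximum principle, and the chain rule replaces the commutator estimates. The proof also improves the dependence on the waiting time.
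\end{abstract}

\section{Introduction}

\subsection{Motivation and Statement}

Let $\T^d=(\R/2\pi\Z)^d$ and $\nu>0$, and let $u:[0,T)\times\T^d\to\R^d$ solve the Navier-Stokes equations
\begin{equation}\label{NS}\tag{NS}
\begin{dcases}
\partial_tu+u\cdot\nabla u+\nabla p-\nu\Delta u=0,\\
\Div u=0,\quad u(0,\cdot)=u_0,
\end{dcases}
\end{equation}
in the weak sense. Throughout, $u\in L^\infty_tC^\alpha_x$ for some $0<\alpha<1$, and we write
\[A=\|u\|_{L^\infty_t\dot C^\alpha_x},\qquad U=\|u\|_{L^\infty_{t,x}}.\]
We assume $A>0$, since otherwise $u$ is constant. A \emph{trajectory} is a solution of $x'(t)=u(t,x(t))$.

The value $\alpha=\frac13$ corresponds to Kolmogorov's law for spatial velocity increments in turbulence \cite{Kol41}. For increments in time, Landau and Lifshitz \cite{LL87} expect the exponent $\frac13$ at a fixed point and the exponent $\frac12$ along a fluid particle. Isett \cite{Ise23,Ise25} obtained the matching upper bounds for the Euler equations, with exponents $\alpha$ and $\frac{\alpha}{1-\alpha}$. When $\nu>0$ the solution is smooth for $t>0$, so the question is whether these bounds hold with constants that do not depend on $\nu$. Chang \cite{Cha26} answered this with two theorems. The first, and easier, one is Eulerian.

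\begin{thm}\label{thm:Eulerian}
The function $\tilde u=u-e^{\nu t\Delta}u_0$ satisfies $\|\tilde u\|_{L^\infty_x\dot C^\alpha_t}\le CU^\alpha A$. Moreover, for every $a>0$,
\[\|u\|_{C^\alpha_{t,x}((a\nu,T)\times\T^d)}\le C\big(U^\alpha A+\|u\|_{L^\infty_tC^\alpha_x}+a^{-\alpha/2}\|u_0\|_{\dot C^\alpha}\big).\]
Here $C$ depends only on $\alpha$ and $d$.
\end{thm}

The second is the main theorem of \cite{Cha26}, and our purpose is to give a simple proof of it. We obtain it in a slightly stronger form.

\begin{thm}\label{thm:Lagrangian}
Write $\frac1{1-\alpha}=m+\beta$ with $m\ge1$ an integer and $0<\beta\le1$, and set $\kappa=\frac{\alpha(1+\alpha)}{2(1-\alpha)}$. Let $x(t)$ be a trajectory, let $a>0$, and let $aA^{\frac{-2}{1+\alpha}}\nu^{\frac{1-\alpha}{1+\alpha}}\le t_1<t_2<T$.
\begin{enumerate}[label=(\roman*),font=\upshape]
\item If $\beta<1$, then
\[|x^{(m)}(t_1)-x^{(m)}(t_2)|\le C(a^{-\kappa}+1)A^{\frac1{1-\alpha}}|t_1-t_2|^\beta.\]
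\item If $\beta=1$, then, with $\log^-=\min\{\log,0\}$,
\[|x^{(m)}(t_1)-x^{(m)}(t_2)|\le C(a^{-\kappa}+1)A^{\frac1{1-\alpha}}|t_1-t_2|\big(1-\log^-(A|t_1-t_2|)\big).\]
\end{enumerate}
Here $C$ depends only on $\alpha$ and $d$.
\end{thm}

Theorem 1.2 of \cite{Cha26} is the same statement with $a^{-m}$ in place of $a^{-\kappa}$. It follows from ours, because $0<\kappa<\frac{\alpha}{1-\alpha}\le m$ gives $a^{-\kappa}\le a^{-m}+1$. The exponent $\kappa$ in (i) is optimal (Remark \ref{rem:sharp}).

We know of no earlier proof of the viscous estimate outside \cite{Cha26}. For the Euler equations, a short proof of the H\"older bound on the first derivative $x'$ can be found in the notes of Drivas \cite[Section 7]{Dri26}. Eulerian estimates for the Euler and hypodissipative Navier-Stokes equations are proved by Colombo and De Rosa \cite{CDR20}.

\subsection{Strategy for the proof}

The argument of \cite{Cha26} follows Isett in differentiating Littlewood-Paley pieces along a different coarse scale flow at each frequency. It controls the viscous term by a maximum principle, which needs Fourier support in thin annuli and, for $d\ge3$, auxiliary functions. Higher derivatives are reached through a joint induction on six estimates.

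We use only the true flow, and we separate scales with the heat semigroup. For a trajectory $x(t)$, put
\[w(t,r)=(\Delta e^{r\Delta}u)(t,x(t)),\]
which measures the velocity at length scale $\sqrt r$ around the particle. Then \eqref{NS} becomes
\[(\partial_t-\nu\partial_r)w=B,\]
where $B$ contains both transport and pressure. It is the integral of third derivatives of a Gaussian against the square of the velocity of the other particles relative to $x(t)$. Two observations finish the proof.

First, once this integral is written in particle labels, time derivatives of $B$ are computed by the chain rule. They involve only derivatives of the separation between two particles, and they are bounded by counting powers of $r$.

Second, the operator $\partial_t-\nu\partial_r$ has constant coefficients, so the equation can be differentiated in $t$ at no cost. The viscosity is then removed by the following calculus lemma.

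\begin{lemma}\label{lem:drift}
Let $f$ be smooth on $[t-h,t]\times(0,\infty)$, and suppose that $g=(\partial_t-\nu\partial_r)f$ satisfies $|g|+r|\partial_rg|\le Mr^{-\theta}$ there, with $\theta>0$. Then, for all $r>0$,
\[|\partial_tf(t,r)|\le(1+\theta^{-1})Mr^{-\theta}+\nu|\partial_rf(t-h,r+\nu h)|.\]
\end{lemma}

\begin{proof}
We have $\partial_tf=g+\nu\partial_rf$. Integrating $(\partial_t-\nu\partial_r)\partial_rf=\partial_rg$ along a characteristic line gives
\[\nu\partial_rf(t,r)=\nu\partial_rf(t-h,r+\nu h)+\int_0^h\partial_rg(t-s,r+\nu s)\,\nu\,ds.\]
With $\rho=r+\nu s$, the integral is bounded by $M\int_r^\infty\rho^{-\theta-1}d\rho=\theta^{-1}Mr^{-\theta}$.
\end{proof}

No result of \cite{Cha26,Ise23,Ise25} is used below, but several ideas are borrowed. The H\"older exponents of the material derivatives and the matching of length and time scales are Isett's \cite{Ise23,Ise25}. The waiting time, and the device of spending part of it at each inductive step, are Chang's \cite{Cha26}. Writing the nonlinearity through squares of increments goes back to Constantin, E and Titi \cite{CET94}; see \cite{Con14} for the pressure. Constantin, Vicol and Wu \cite{CVW15} differentiate kernels in particle labels to prove analyticity of trajectories of $C^{1,\gamma}$ inviscid flows. Isett and Oh \cite{IO16} use the heat flow as a mollifier for the Euler equations. Finally, our use of Lemma \ref{lem:drift} is a form of Duhamel's formula with the kernel centered on a trajectory, a known tool in Schauder theory \cite{CMP20,Hon22}.

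\subsection{Structure of the Paper}

Section \ref{sec:Eulerian} derives the equation for the heat extension and, as a first application, proves Theorem \ref{thm:Eulerian}. That application (Section \ref{sec:Eulerian proof}) is not needed later. Section \ref{sec:separation} contains the power counting. Section \ref{sec:setup} reduces Theorem \ref{thm:Lagrangian} to a single estimate, which is proved by induction in Section \ref{sec:induction}. Two standard facts are proved in the Appendix.

\section{Eulerian Estimate}\label{sec:Eulerian}

We regard functions on $\T^d$ as periodic functions on $\R^d$, and we sum over repeated indices. Constants implied by $\lesssim$ depend only on $d$ and on the exponents and orders of differentiation involved, hence in the end only on $\alpha$ and $d$. We use freely that $u$ is continuous on $[0,T)\times\T^d$, is smooth for $t>0$, and has constant mean (Lemma \ref{lem:smooth}). Smoothness serves only to justify computations.

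\subsection{The heat extension}

Let $G_r(z)=(4\pi r)^{-d/2}e^{-|z|^2/4r}$, so that $e^{r\Delta}f=G_r*f$ and $\partial_rG_r=\Delta G_r$. By scaling, for every multi-index $\mu$ and every $\sigma\ge0$,
\begin{equation}\label{eq:moment}
\int_{\R^d}|\partial^\mu G_r(z)|\,|z|^\sigma\,dz\lesssim r^{(\sigma-|\mu|)/2}.
\end{equation}
If $\mu\ne0$, then $\partial^\mu G_r$ has integral zero, and therefore
\begin{equation}\label{eq:smoothing}
\|\partial^\mu e^{r\Delta}f\|_{L^\infty}\lesssim r^{(\alpha-|\mu|)/2}\|f\|_{\dot C^\alpha}.
\end{equation}
Conversely, a continuous periodic function $f$ with mean $\bar f$ is recovered from
\begin{equation}\label{eq:reproducing}
e^{r\Delta}f-\bar f=-\int_r^\infty\Delta e^{\rho\Delta}f\,d\rho,\qquad r\ge0.
\end{equation}
This leads to the following classical bounds (cf.\ \cite{Tri92}), whose proof is recalled in the Appendix.

\begin{lemma}\label{lem:heat}
Let $f$ be continuous and periodic, let $\sigma<1$, and suppose that $\|\Delta e^{r\Delta}f\|_{L^\infty}\le Mr^{\sigma/2-1}$ for all $r>0$.
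\begin{enumerate}[label=(\roman*),font=\upshape]
\item If $\sigma>0$, then $\|f\|_{\dot C^\sigma}\lesssim M$.
\item If $\sigma<0$, then $\|e^{r\Delta}f-\bar f\|_{L^\infty}\lesssim Mr^{\sigma/2}$.
\item If $\sigma=0$, then $\|e^{r\Delta}f-\bar f\|_{L^\infty}\lesssim M(1-\log^-r)$.
\end{enumerate}
\end{lemma}

Now apply $\Delta$ to \eqref{NS}. Since $\Delta p=-\partial_j\partial_l(u_ju_l)$, we get $(\partial_t-\nu\Delta)\Delta u=L(u\otimes u)$, where $L$ is the third-order differential operator
\[(LS)_i=\partial_i\partial_j\partial_lS_{jl}-\Delta\partial_jS_{ij}.\]
For a constant vector $c$, the condition $\Div u=0$ gives $L((u-c)\otimes(u-c))=L(u\otimes u)+c\cdot\nabla\Delta u$. Applying $e^{r\Delta}$, we obtain, for all $0<t<T$, $r>0$ and $c\in\R^d$,
\begin{equation}\label{eq:extension}
(\partial_t+c\cdot\nabla-\nu\partial_r)\Delta e^{r\Delta}u=Le^{r\Delta}\big((u-c)\otimes(u-c)\big).
\end{equation}
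The Eulerian estimate comes from $c=0$, and the Lagrangian estimate from $c=x'(t)$.

\subsection{The Proof}\label{sec:Eulerian proof}

Fix a point $y$ and let $f(t,r)=(\Delta e^{r\Delta}\tilde u)(t,y)$. The operator $\partial_t-\nu\partial_r$ annihilates $\Delta e^{(r+\nu t)\Delta}u_0$, so \eqref{eq:extension} shows that $g=(\partial_t-\nu\partial_r)f$ equals $Le^{r\Delta}(u\otimes u)(t,y)$. From \eqref{eq:smoothing} and $\|u\otimes u\|_{\dot C^\alpha}\lesssim UA$,
\[|f|\lesssim Ar^{\alpha/2-1},\qquad |g|+r|\partial_rg|\lesssim UAr^{(\alpha-3)/2}.\]
Apply Lemma \ref{lem:drift} and let $h\uparrow t$. The boundary term tends to zero because $\tilde u(0)=0$, so $|\partial_tf|\lesssim UAr^{(\alpha-3)/2}$. As $\tilde u$ has mean zero, \eqref{eq:reproducing} gives
\[|\tilde u(t+\tau,y)-\tilde u(t,y)|\lesssim A\int_0^\infty r^{\alpha/2-1}\min\{1,U\tau r^{-1/2}\}\,dr\lesssim A(U\tau)^\alpha.\]
For the free part and $t\ge a\nu$, \eqref{eq:smoothing} gives
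\[\|e^{\nu(t+\tau)\Delta}u_0-e^{\nu t\Delta}u_0\|_{L^\infty}\lesssim\|u_0\|_{\dot C^\alpha}(a\nu^2)^{-\alpha/2}\int_{\nu t}^{\nu(t+\tau)}r^{\alpha-1}\,dr\lesssim a^{-\alpha/2}\|u_0\|_{\dot C^\alpha}\tau^\alpha.\]
These two bounds prove Theorem \ref{thm:Eulerian}.\qed

\section{Separation Lemma}\label{sec:separation}

From now on we write
\[D_t=\partial_t+u\cdot\nabla,\qquad\gamma=1-\alpha,\qquad\alpha_n=\alpha-n\gamma=1-(n+1)\gamma.\]
With $m$ and $\beta$ as in Theorem \ref{thm:Lagrangian}, we have
\begin{equation}\label{eq:exponents}
1>\alpha_0>\dots>\alpha_{m-1}=\beta\gamma>0\ge\alpha_m=(\beta-1)\gamma.
\end{equation}

Let $X(t,b)$, for $0<t<T$ and $b\in\R^d$, be the flow of $u$, with particles labeled by their positions at some fixed positive time. Each $X(t,\cdot)$ is a volume-preserving diffeomorphism of $\R^d$, and $X(t,b)-b$ is smooth and periodic in $b$. Given a trajectory $x(t)$, lifted to $\R^d$, define the \emph{separation}
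\[Z(t,b)=x(t)-X(t,b).\]
Its time derivatives are increments of the material derivatives of $u$:
\begin{equation}\label{eq:increment}
Z^{(n+1)}(t,b)=D_t^nu(t,x(t))-D_t^nu(t,X(t,b)),\qquad n\ge0.
\end{equation}
Since $\int G_r=1$ and $\int\Delta G_r=0$, the change of variables $y=X(t,b)$ yields
\begin{align}
(e^{r\Delta}D_t^nu)(t,x(t))&=x^{(n+1)}(t)-\int_{\R^d}G_r(Z)Z^{(n+1)}\,db,\label{eq:average}\\
(\Delta e^{r\Delta}D_t^nu)(t,x(t))&=-\int_{\R^d}(\Delta G_r)(Z)Z^{(n+1)}\,db.\label{eq:piece}
\end{align}

Every quantity we need to estimate is built from integrals of the form
\begin{equation}\label{eq:integral}
I(t,r)=\int_{\R^d}(\partial^\mu G_r)(Z)\,Z_{i_1}^{(n_1)}\cdots Z_{i_q}^{(n_q)}\,db,\qquad q\ge1,\quad n_1,\dots,n_q\ge1.
\end{equation}
Let $\Sep(N,k,n)$ denote the finite linear combinations of such integrals with
\[n_1+\dots+n_q=N,\qquad|\mu|-q=k,\qquad\max_l n_l\le n.\]
Vectors are treated componentwise. All combinations that occur below are fixed expressions, with terms and coefficients determined by $d$ and the number of derivatives taken. In particular, the constants in their estimates do not depend on $u$, $\nu$ or the trajectory.

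\begin{lemma}\label{lem:separation}
Let $I\in\Sep(N,k,n)$.
\begin{enumerate}[label=(\roman*),font=\upshape]
\item $I$ is smooth, $\partial_tI\in\Sep(N+1,k,n+1)$, and $\partial_rI\in\Sep(N,k+2,n)$.
\item Let $n\le m$ and $\Lambda\ge A$, and let $t$ be a time at which
\begin{equation}\label{eq:Holder}
\|D_t^ju(t)\|_{\dot C^{\alpha_j}}\lesssim A\Lambda^j\qquad\text{for }0\le j<n.
\end{equation}
Then $|I(t,r)|\lesssim A\Lambda^{N-1}r^{-(k+N\gamma)/2}$ for all $r>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to consider one integral \eqref{eq:integral}.

(i) The function $Z+b$ and its time derivatives are bounded in $b$, locally uniformly in $t$. The Gaussian decay therefore allows differentiation under the integral. A time derivative either raises one $n_l$ by one, or falls on the kernel, where it adds one derivative and one factor $Z_i'$. In both cases $N$ increases by one and $|\mu|-q$ is unchanged. An $r$-derivative replaces $G_r$ by $\Delta G_r$.

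(ii) By \eqref{eq:increment} and \eqref{eq:Holder}, $|Z^{(n_l)}|\lesssim A\Lambda^{n_l-1}|Z|^{1-n_l\gamma}$, where the exponent $1-n_l\gamma$ is positive. The map $b\mapsto Z(t,b)$ preserves volume, so \eqref{eq:moment} and $A\le\Lambda$ give
\[|I(t,r)|\lesssim A^q\Lambda^{N-q}\int_{\R^d}|\partial^\mu G_r(z)|\,|z|^{q-N\gamma}\,dz\lesssim A\Lambda^{N-1}r^{(q-N\gamma-|\mu|)/2}.\qedhere\]
\end{proof}

\section{Lagrangian Estimate: Set up}\label{sec:setup}

\subsection{Induction Scheme}

Fix $a>0$, let $t_0=aA^{\frac{-2}{1+\alpha}}\nu^{\frac{1-\alpha}{1+\alpha}}$ be the waiting time, and put
\begin{equation}\label{eq:Lambda}
h=\frac{t_0}{m+1},\qquad\Lambda=A+\nu(\nu t_0)^{-\frac{1+\alpha}2}=A\big(1+a^{-\frac{1+\alpha}2}\big).
\end{equation}
The following estimate says that each material derivative costs a factor $\Lambda r^{-\gamma/2}$ at length scale $\sqrt r$.

\begin{thm}\label{thm:main estimate}
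For $0\le n\le m$, $(n+1)h\le t<T$ and $r>0$,
\begin{equation}\label{M}\tag{M}
\|\Delta e^{r\Delta}D_t^nu(t)\|_{L^\infty}\lesssim A\Lambda^nr^{\alpha_n/2-1}.
\end{equation}
\end{thm}

We first deduce the main theorem from it.

\subsection{Proof of Theorem \ref{thm:Lagrangian}}

Let $t\ge t_0$. By \eqref{M}, \eqref{eq:exponents} and Lemma \ref{lem:heat}(i), the hypothesis \eqref{eq:Holder} holds with $n=m$. Define
\[E=\int G_r(Z)Z^{(m)}\,db\in\Sep(m,-1,m),\qquad H=\int\big(Z'\cdot\nabla G_r(Z)\big)Z^{(m)}\,db\in\Sep(m+1,-1,m).\]
Then $\partial_tE=H+\int G_r(Z)Z^{(m+1)}\,db$, so \eqref{eq:average} reads
\begin{equation}\label{eq:splitting}
x^{(m+1)}(t)=\partial_tE(t,r)-H(t,r)+(e^{r\Delta}D_t^mu)(t,x(t)).
\end{equation}
Let $\tau=t_2-t_1$ and choose $r$ so that $r^{\gamma/2}=\Lambda\tau$. Lemma \ref{lem:separation}(ii) and \eqref{eq:exponents} give
\[|E|\lesssim A\Lambda^{m-1}(\Lambda\tau)^\beta,\qquad|H|\lesssim A\Lambda^m(\Lambda\tau)^{\beta-1}.\]
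By incompressibility, $\int_{\T^d}D_t^mu=\frac{d^m}{dt^m}\int_{\T^d}u=0$. Hence \eqref{M} with $n=m$ and Lemma \ref{lem:heat}(ii), (iii) give
\[\|e^{r\Delta}D_t^mu(t)\|_{L^\infty}\lesssim
\begin{dcases}
A\Lambda^m(\Lambda\tau)^{\beta-1},&\beta<1,\\
A\Lambda^m\big(1-\log^-(\Lambda\tau)\big),&\beta=1.
\end{dcases}\]
Integrating \eqref{eq:splitting} over $[t_1,t_2]$, we find
\[|x^{(m)}(t_2)-x^{(m)}(t_1)|\lesssim A\Lambda^{m-1+\beta}\tau^\beta,\]
with the additional factor $1-\log^-(\Lambda\tau)\le1-\log^-(A\tau)$ when $\beta=1$. Finally, $m-1+\beta=\frac\alpha{1-\alpha}$, so \eqref{eq:Lambda} gives $A\Lambda^{m-1+\beta}\lesssim(a^{-\kappa}+1)A^{\frac1{1-\alpha}}$.\qed

\section{Proof of Theorem \ref{thm:main estimate}}\label{sec:induction}

\subsection{The equation along a trajectory}

Fix a trajectory $x(t)$. By \eqref{eq:piece},
\begin{equation}\label{eq:w}
w(t,r):=(\Delta e^{r\Delta}u)(t,x(t))=-\int(\Delta G_r)(Z)Z'\,db\in\Sep(1,1,1).
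\end{equation}
The identity \eqref{eq:extension} holds pointwise for every $c$, so we may evaluate it at $(t,x(t))$ with $c=x'(t)$. Its left side is then $(\partial_t-\nu\partial_r)w$. On the right, we put the derivatives on $G_r$, change variables to $y=X(t,b)$, and note that $u(t,y)-c=-Z'$. The result is
\begin{equation}\label{eq:w equation}
(\partial_t-\nu\partial_r)w=B,\qquad B_i=\int\Big((\partial_i\partial_j\partial_lG_r)(Z)Z_j'Z_l'-(\partial_j\Delta G_r)(Z)Z_i'Z_j'\Big)\,db\in\Sep(2,1,1).
\end{equation}

\subsection{The induction}

For $n=0$, \eqref{M} is a case of \eqref{eq:smoothing}. Let $1\le n\le m$, and assume \eqref{M} for all smaller indices. By \eqref{eq:exponents} and Lemma \ref{lem:heat}(i), the hypothesis \eqref{eq:Holder} holds at all times $t\ge nh$. Set
\[\theta=1-\frac{\alpha_n}2=\frac{1+(n+1)\gamma}2>0,\qquad f=\partial_t^{n-1}w,\qquad g=\partial_t^{n-1}B.\]
Differentiating \eqref{eq:w equation} gives $(\partial_t-\nu\partial_r)f=g$. By Lemma \ref{lem:separation}(i),
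\[g\in\Sep(n+1,1,n),\qquad\partial_rg\in\Sep(n+1,3,n),\qquad\partial_rf\in\Sep(n,3,n).\]
Since $\frac{3+n\gamma}2=\theta+\frac{1+\alpha}2$, Lemma \ref{lem:separation}(ii) shows that, for $t\ge nh$,
\[|g|+r|\partial_rg|\lesssim A\Lambda^nr^{-\theta},\qquad|\partial_rf|\lesssim A\Lambda^{n-1}r^{-\theta-\frac{1+\alpha}2}.\]

Now let $t\ge(n+1)h$. These bounds hold on $[t-h,t]$, so Lemma \ref{lem:drift} applies and gives
\begin{equation}\label{eq:w bound}
|\partial_t^nw(t,r)|\lesssim A\Lambda^nr^{-\theta}+A\Lambda^{n-1}\nu(r+\nu h)^{-\theta-\frac{1+\alpha}2}\lesssim A\Lambda^nr^{-\theta}.
\end{equation}
In the last step we used $(r+\nu h)^{-\theta}\le r^{-\theta}$ and $\nu(r+\nu h)^{-\frac{1+\alpha}2}\le\nu(\nu h)^{-\frac{1+\alpha}2}\lesssim\Lambda$, which follows from \eqref{eq:Lambda}.

It remains to pass from $\partial_t^nw$ to $D_t^nu$. Apply the Leibniz rule to \eqref{eq:w}, and use \eqref{eq:piece} for the term in which every derivative falls on $Z'$:
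\[(\Delta e^{r\Delta}D_t^nu)(t,x(t))=\partial_t^nw+\sum_{j=1}^n\binom nj\int\partial_t^j\big[(\Delta G_r)(Z)\big]\,Z^{(n+1-j)}\,db.\]
As $1\le j\le n$, no derivative of $Z$ of order greater than $n$ occurs in the sum. By the count in Lemma \ref{lem:separation}(i), the sum therefore belongs to $\Sep(n+1,1,n)$, and by Lemma \ref{lem:separation}(ii) it is $\lesssim A\Lambda^nr^{-\theta}$. Together with \eqref{eq:w bound}, this gives
\[|(\Delta e^{r\Delta}D_t^nu)(t,x(t))|\lesssim A\Lambda^nr^{\alpha_n/2-1}.\]
At time $t$ every point lies on some trajectory, so \eqref{M} holds for $n$.\qed

\begin{remark}\label{rem:sharp}
For $d\ge2$, the exponent $\kappa$ in Theorem \ref{thm:Lagrangian}(i) cannot be lowered. Fix $\nu$, let $\lambda$ be a positive integer, and consider the shear flow
\[u(t,y)=\lambda^{-\alpha}e^{-\nu\lambda^2t}\cos(\lambda y_2)\,e_1,\qquad p=0.\]
Here $A$ does not depend on $\lambda$, and the trajectory from the origin has $x'(t)=\lambda^{-\alpha}e^{-\nu\lambda^2t}e_1$. The times $t_1=(\nu\lambda^2)^{-1}$ and $t_2=2t_1$ are admissible for some $a\sim(\nu\lambda^{1+\alpha})^{-\frac2{1+\alpha}}$, which tends to zero as $\lambda\to\infty$. For these times,
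\[\frac{|x^{(m)}(t_1)-x^{(m)}(t_2)|}{|t_1-t_2|^\beta}\sim\lambda^{-\alpha}(\nu\lambda^2)^{\frac\alpha{1-\alpha}}=(\nu\lambda^{1+\alpha})^{\frac\alpha{1-\alpha}}\sim a^{-\kappa}.\]
\end{remark}

\appendix

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:heat}]
Let $f_\rho=\Delta e^{\rho\Delta}f$. From $\nabla f_\rho=\nabla G_{\rho/2}*f_{\rho/2}$ and \eqref{eq:moment},
\[|f_\rho(y)-f_\rho(z)|\lesssim M\rho^{\sigma/2-1}\min\{1,|y-z|\rho^{-1/2}\}.\]
For $0<\sigma<1$, the integral of the right side over $\rho>0$ is a constant times $M|y-z|^\sigma$, so \eqref{eq:reproducing} gives (i). Since $f_\rho$ has mean zero, averaging over $z\in y+[-\pi,\pi]^d$ shows that $|f_\rho|\lesssim M\rho^{\sigma/2-1}\min\{1,\rho^{-1/2}\}$. Inserting this in \eqref{eq:reproducing} gives (ii) and (iii).
\end{proof}

The qualitative smoothness of bounded solutions is well known; see for instance \cite[Section 4]{KNSS09}. On the torus the proof is brief.

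\begin{lemma}\label{lem:smooth}
After modification on a null set of times, an $L^\infty_tC^\alpha_x$ weak solution of \eqref{NS} is continuous on $[0,T)\times\T^d$ and smooth on $(0,T)\times\T^d$. Its mean is constant, and $\|u(t)\|_{\dot C^\alpha}\le A$ for every $t$.
\end{lemma}

\begin{proof}
Let $\mathbb P$ be the Leray projection, so that $\partial_tu=\nu\Delta u-\mathbb P\Div(u\otimes u)$. Taking Fourier coefficients, we see that each coefficient of $u$ has a continuous representative, that the mean is constant, and that
\[u(t)=e^{\nu(t-s_0)\Delta}u(s_0)-\int_{s_0}^te^{\nu(t-s)\Delta}\mathbb P\Div(u\otimes u)(s)\,ds,\qquad0\le s_0<t<T.\]
Continuity of $u$ and the bound at every time follow from the Arzel\`a--Ascoli theorem. For $\sigma\ge0$, the multiplier $e^{\nu s\Delta}\mathbb P\Div$ maps $H^\sigma$ to $H^{\sigma+1/2}$ with norm $\lesssim(\nu s)^{-3/4}$, and the standard product estimate gives $\|u\otimes u\|_{H^\sigma}\lesssim U\|u\|_{H^\sigma}$. Thus $u\in L^\infty_{loc}((0,T);H^\sigma)$ implies $u\in L^\infty_{loc}((0,T);H^{\sigma+1/2})$. Starting from $\sigma=0$ we obtain all spatial derivatives, and the equation then supplies all time derivatives.
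\end{proof}

\end{document}
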